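\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sign}{sign}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bam}{\overline{m}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[A short proof of the Cahn-Hilliard front fluctuations]
{A short proof of the front fluctuation theorem for the stochastic
Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Cahn-Hilliard equation on the line, started from a front and
driven by a conservative white noise of strength $\epsilon^{\frac12}$.
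Bertini, Brassesco and Butt\`a proved that the front survives up to times of
order $\epsilon^{-\gamma}$, for every $\gamma<\frac23$, and that its rescaled
position converges to the odd part of a fractional Brownian motion of index
$\frac14$. Their proof rests on the pointwise expansion of the linearized Green
function due to Bricmont, Kupiainen and Taskinen. We give a short,
self-contained proof, with the same time scales and the same error bound, that
uses no such expansion. It is replaced by an elementary interpolation
inequality and the spectral theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The Cahn-Hilliard equation \cite{CH} is the basic model of phase separation with
a conserved order parameter. In one space dimension it reads
\begin{equation}
\label{ch}
\partial_t u=-\partial_x^2\Big(\frac12\partial_x^2u-V'(u)\Big)\;,
\qquad V(u)=\frac14(u^2-1)^2\;.
\end{equation}
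The two phases $u=\pm1$ are connected by the stationary front
$\bam(x)=\tanh x$ and by its translates $\bam_z(x)=\bam(x-z)$.

The stability of these fronts is delicate, because the linearization of
\eqref{ch} has no spectral gap. It was proved by Bricmont, Kupiainen and Taskinen
\cite{BKT} and by Howard \cite{Ho} through a detailed pointwise analysis of the
linearized semigroup. Proofs based on energy estimates are given in
\cite{CCO,OW,OSW}, and recently in \cite{KS} for perturbations that are only
small in $L_2$. All these works are deterministic.

Let us now add a small noise. For the Allen-Cahn equation, which has a gap, the
front performs a Brownian motion in the limit \cite{BDP,F}. For conservative
dynamics, the motion of layers in a bounded interval is studied in \cite{ABK},
and a non-Markovian limit is found in \cite{BBBP} for a phase field model on the
line. Equation \eqref{ch} on the line, forced by $\sqrt\epsilon$ times the
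derivative of a space-time white noise, was treated by Bertini, Brassesco and
Butt\`a \cite{BBB}. They showed that at times of order $\epsilon^{-\gamma}$,
$\gamma<\frac23$, the solution is still close to a front, whose displacement has
order $\epsilon^{\frac12-\frac\gamma4}$ and is asymptotically Gaussian. Theirs is
the only proof we know of. It imports from \cite{BKT} a decomposition of the
Green function of the linearized equation into four pieces, with pointwise bounds
on their derivatives. These are integrated term by term, and combined with metric
entropy estimates for three Gaussian fields.

Our purpose is to prove the same theorem without any pointwise information on
that Green function. The primitive of a perturbation of $\bam$ evolves, to first
order, by a self-adjoint semigroup $\rme^{-t\Lambda}$, and $\Lambda\bam=0$. Far
from the front the perturbation diffuses with coefficient $V''(\pm1)=2$. This
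suggests to look at
\[
\psi_t(x)=\bam(x)\,p_t(x)\;,\qquad
p_t(x)=\frac{1}{\sqrt{8\pi t}}\,\rme^{-\frac{x^2}{8t}}\;.
\]
We use this function twice. As a test function, it gives an interpolation
inequality for the quadratic form of $\Lambda$, from which the spectral theorem
yields the smoothing of $\rme^{-t\Lambda}$ and bounds on the variances and
increments of the linearized field. As an approximate solution of
$\partial_t\psi=-\Lambda\psi$, it identifies the law of the displacement. The
nonlinear term is controlled in the uniform norm by observing that the
linearized operator differs from one with constant coefficients by an integrable
potential, so that an $L_1\to L_\infty$ bound is enough.

Several ingredients are borrowed. The splitting of the solution into the front, a
Gaussian field and a remainder comes from \cite{BBB}, together with the power
counting that leads to $\gamma<\frac23$. The passage to primitives is used in
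\cite{BKT,BBB}. Inequality \eqref{shift} below is a linear counterpart of the
control of the shift by the energy and the $\dot H^{-1}$ distance in Otto and
Westdickenberg \cite{OW}. Deducing kernel bounds from such an inequality by
duality is Nash's idea \cite{N}. Nash inequalities and duality arguments based on
the operator with constant coefficients were applied to \eqref{ch} in \cite{OSW}.
The factorization of the Schr\"odinger operator is classical \cite{D}, and so is
the use of a Sobolev-type inequality to bound a random field \cite{GRR}. No
result on the Cahn-Hilliard equation is assumed in the proofs.

\section{Notation and results}
\label{sec:2}

Let $\dot W$ be a space-time white noise on $(\Omega,\mf F,\bb P)$ and let
$\mf F_t$ be its completed natural filtration. Fix $\beta>2$ and a smooth function
$a$, supported in $[-1,1]$, with $0\le a\le1$ and $a(0)=1$. For
$\epsilon\in(0,1)$ put $a_\epsilon(x)=a(\epsilon^\beta x)$. We study the problem
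\begin{equation}
\label{sch}
\partial_t u=-\partial_x^2\Big(\frac12\partial_x^2u-V'(u)\Big)
+\sqrt\epsilon\,\partial_x\big(a_\epsilon\dot W\big)\;,\qquad u(\cdot,0)=\bam\;.
\end{equation}
Primes denote space derivatives, except on $V$. Let $G_t$ be the convolution
kernel of $\rme^{-\frac12t\partial_x^4}$. Its Fourier transform is
$\rme^{-\frac12t\xi^4}$, so $G_1$ is a Schwartz function and
$G_t(x)=t^{-\frac14}G_1(t^{-\frac14}x)$. Set
\[
\mc GF(t)=\int_0^t\!\rmd s\,G_{t-s}''*F(s)\;,\qquad
Y(x,t)=\int_0^t\!\int G_{t-s}'(x-y)\,a_\epsilon(y)\,\rmd W_{y,s}\;,
\]
where $F(s)=F(\cdot,s)$. As in \cite{BBB}, a solution to \eqref{sch} is a solution
to
\begin{equation}
\label{mild}
u=G_t*\bam+\mc G\big(V'(u)\big)+\sqrt\epsilon\,Y\;.
\end{equation}
Here $Y$ stands for its continuous version, whose existence is part of
Proposition~\ref{p:eq}.

We write $\|\cdot\|_q$ for the norm of $L_q(\bb R)$, and $\|\cdot\|$,
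$\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L_2(\bb R)$.
The Sobolev spaces on $\bb R$ are denoted by $H^k$, and
$\|F\|_{\infty,\tau}=\sup_{\bb R\times[0,\tau]}|F|$. Constants $C$ may vary between
occurrences and never depend on $\epsilon$. The arrow $\Longrightarrow$ means
convergence in law in $C(\bb R_+)$, for the topology of locally uniform
convergence. Finally, $r$ is the centered Gaussian process with
\begin{equation}
\label{covr}
\bb E\big(r(t)r(s)\big)=\sqrt{t+s}-\sqrt{t-s}\;,\qquad t\ge s\ge0\;.
\end{equation}

The following are Theorems 2.1 and 2.2 of \cite{BBB}.

\begin{theorem}
\label{t1}
Let $0<\gamma<\frac23$ and $T>0$. There are events $B(\epsilon,\gamma,T)$, whose
probability tends to $1$ as $\epsilon\to0$, on which \eqref{sch} has exactly one
bounded continuous solution $u$ on $\bb R\times[0,\epsilon^{-\gamma}T]$.
Furthermore, there is a continuous $\mf F_t$-adapted real process $\zeta_\epsilon$
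with the following properties.
\begin{itemize}
\item[\rm(i)] For every $\eta>0$,
\[
\lim_{\epsilon\to0}\bb P\Big(\sup_{t\le\epsilon^{-\gamma}T}
\big\|u(\cdot,t)-\bam_{\zeta_\epsilon(t)}\big\|_\infty
>\epsilon^{(1-\gamma)\land\frac12-\eta}\Big)=0\;.
\]
\item[\rm(ii)] As $\epsilon\to0$,
\[
X_\epsilon(t):=\epsilon^{-\frac12+\frac\gamma4}\zeta_\epsilon(\epsilon^{-\gamma}t)
\Longrightarrow(8\pi)^{-\frac14}\,r(t)\;.
\]
\end{itemize}
\end{theorem}

\begin{theorem}
\label{t2}
The process $r$ has a continuous version and is self-similar of order $\frac14$.
It has the same law as each of the following processes:
\begin{itemize}
\item $\nu(t)-\nu(-t)$, where $\nu$ is a two sided fractional Brownian motion of
Hurst index $\frac14$;
\item $(2\pi)^{\frac14}\theta(0,t)$, where
$\partial_t\theta=\frac12\partial_x^2\theta+\dot W$ and $\theta(\cdot,0)=0$;
\item $c_0\int_0^t s^{\frac14}(t^2-s^2)^{-\frac14}\,\rmd b(s)$, where $b$ is a
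standard Brownian motion and $c_0^{-2}=\frac12\mathrm B(\frac34,\frac34)$, with
$\mathrm B$ the beta function.
\end{itemize}
\end{theorem}

In the arXiv version of \cite{BBB} the constant in (ii) is printed as
$(8\pi)^{\frac14}$. This is a misprint, since the covariance computed in
Proposition 6.2 of that paper gives $(8\pi)^{-\frac14}$, as we find here. The
constant does not depend on the choice of $\zeta_\epsilon$. Indeed,
$\|\bam_y-\bam_z\|_\infty\ge\tanh|y-z|$ and
$(1-\gamma)\land\frac12>\frac12-\frac\gamma4$. Hence any two processes satisfying
(i) differ by $o(\epsilon^{\frac12-\frac\gamma4})$ in probability, uniformly on
$[0,\epsilon^{-\gamma}T]$. This applies in particular to the center used in
\cite{BBB} and to the Gaussian process used below.

Section~\ref{sec:3} contains the interpolation inequality and its consequences for
the semigroup. In Section~\ref{sec:4} we study the Gaussian solution $H$ of the
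linearized equation. In Section~\ref{sec:5} we bound the remainder and prove
Theorem~\ref{t1}. Theorem~\ref{t2} is an independent computation, recalled in
Section~\ref{sec:6}.

\section{The linearization around $\bam$}
\label{sec:3}

We shall use the identities
\[
\bam'=1-\bam^2\;,\quad \bam''=-2\bam\,\bam'=2V'(\bam)\;,\quad
V''(\bam)=2-3\bam'\;,\quad \|\bam'\|^2=\frac43\;.
\]
They show that $Q=\partial_x+2\bam$, with domain $H^1$, has kernel $\bb R\,\bam'$,
and that
\[
A:=-\frac12\partial_x^2+V''(\bam)=\frac12Q^*Q\;,\qquad
QQ^*=-\partial_x^2+2+2\bam^2\;.
\]
The linearization of \eqref{ch} is $\partial_tv=(Av)''$. For $v=f'$ it becomes
$\partial_tf=-\Lambda f$, where $\Lambda f=-(Af')'$. For $f\in H^2$ and $\sigma>0$
define
\[
\mc E(f)=\frac12\|Qf'\|^2\;,\qquad
\mc E_\sigma(f)=\mc E(f)+\frac1\sigma\|f\|^2\;,
\]
so that $\mc E$ is the quadratic form of $\Lambda$. Let $\Pi$ be the orthogonal
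projection of $L_2$ onto the complement of $\bam'$. Then
\begin{equation}
\label{split}
f'=c(f)\,\bam'+\Pi f'\;,\qquad
c(f)=\frac34\langle f',\bam'\rangle=\langle g,f\rangle\;,\qquad
g:=-\frac34\bam''\;.
\end{equation}

\subsection{An interpolation inequality}

Recall that $\psi_t=\bam\,p_t$, where $p_t$ is the kernel of
$\rme^{2t\partial_x^2}$.

\begin{lemma}
\label{l:ineq}
For all $f\in H^2$ and $\sigma>0$,
\begin{align}
\label{gap}
\|\Pi f'\|_{H^1}^2&\le C\,\mc E(f)\;,\\
\label{test}
|c(f)-\langle\psi_\sigma,f\rangle|&\le
C\big(\sigma^{\frac14}\mc E(f)^{\frac12}+\sigma^{-\frac12}\|f\|\big)\;,\\
\label{shift}
c(f)^2&\le C\sigma^{\frac12}\,\mc E_\sigma(f)\;,\\
\label{sup}
\|f'\|_\infty^2&\le C\big(\sigma^{\frac14}+\sigma^{\frac12}\big)\mc E_\sigma(f)\;.
\end{align}
Moreover, $\mc E_1(f)^{\frac12}$ is equivalent to the norm of $H^2$.
\end{lemma}

\begin{proof}
Let $v=\Pi f'$, so that $\mc E(f)=\frac12\|Qv\|^2$. Since
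$\|Q^*k\|^2\ge2\|k\|^2$, the range of $Q^*$ is closed, and so equals
$(\ker Q)^\perp$. Thus $v=Q^*k$ for some $k\in H^1$, and
\[
\|v\|^2=\langle Qv,k\rangle\le\|Qv\|\,\|v\|\;.
\]
Together with $\|v'\|\le\|Qv\|+2\|v\|$, this gives \eqref{gap}. As
$|c(f)|\le C\|f\|$, we also get $\|f''\|^2\le C\mc E_1(f)$, and the equivalence of
norms follows.

By \eqref{split}, $f(x)=f(0)+c(f)\bam(x)+\int_0^xv$. We integrate this identity
against $\psi_\sigma$. The constant disappears, because $\psi_\sigma$ is odd, and
$\langle\psi_\sigma,\bam\rangle=1-\langle p_\sigma,\bam'\rangle$. Therefore
\[
|c(f)-\langle\psi_\sigma,f\rangle|\le|c(f)|\,\langle p_\sigma,\bam'\rangle
+\|v\|\int\!\rmd x\,|x|^{\frac12}p_\sigma(x)
\le C\sigma^{-\frac12}\|f\|+C\sigma^{\frac14}\|v\|\;,
\]
which proves \eqref{test}.

For $\sigma\ge1$, \eqref{shift} follows from \eqref{test} and
$\|\psi_\sigma\|\le C\sigma^{-\frac14}$. Then \eqref{sup} follows from
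$\|f'\|_\infty\le|c(f)|+C\|v\|_{H^1}$. For $\sigma\le1$, \eqref{shift} follows from
$|c(f)|\le C\|f\|$. In this case \eqref{sup} is a consequence of
$\|f''\|^2\le C\mc E_1(f)$ and of the rescaled Sobolev inequality
$\|f'\|_\infty^2\le C(\sigma^{\frac14}\|f''\|^2+\sigma^{-\frac34}\|f\|^2)$.
\end{proof}

\subsection{The semigroup}

By Lemma~\ref{l:ineq}, the form $\mc E$ is closed on $H^2$. From now on $\Lambda$
is the associated nonnegative self-adjoint operator on $L_2$. Its domain contains
the Schwartz space, which it maps into itself. Since $(1+x)\rme^{-2x}\le1$ for
$x\ge0$, the spectral theorem gives
\begin{equation}
\label{spec}
\mc E_t\big(\rme^{-t\Lambda}f\big)\le\frac1t\|f\|^2\;.
\end{equation}
Below, $\|\cdot\|_{\HS}$ is the Hilbert-Schmidt norm on $L_2$, and $a_\epsilon$ acts
by multiplication.

\begin{proposition}
\label{p:sg}
For every $t>0$ and every Schwartz function $\varphi$,
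\begin{align}
\label{l1inf}
\big\|(\rme^{-t\Lambda}\varphi')'\big\|_\infty&\le
C\big(t^{-\frac34}+t^{-\frac12}\big)\|\varphi\|_1\;,\\
\label{hs}
\big\|\partial_x\rme^{-t\Lambda}a_\epsilon\big\|_{\HS}^2&\le
C\epsilon^{-\beta}\big(1+t^{-1}\big)^{\frac34}\;,\\
\label{profile}
\big\|\rme^{-t\Lambda}g-\psi_t\big\|&\le Ct^{-\frac13}\;.
\end{align}
\end{proposition}

\begin{proof}
Put $\kappa(t)=t^{-\frac34}+t^{-\frac12}$. By \eqref{sup} with $\sigma=t$ and
\eqref{spec}, $\|(\rme^{-t\Lambda}f)'\|_\infty^2\le C\kappa(t)\|f\|^2$. By duality,
$\|\rme^{-t\Lambda}\varphi'\|^2\le C\kappa(t)\|\varphi\|_1^2$. Composing these two
bounds at time $t/2$ we obtain \eqref{l1inf}.

Next, let $k=\rme^{-t\Lambda}f$ with $\|f\|=1$. Then
$\|k''\|^2\le C\mc E_1(k)\le C(1+t^{-1})$, whence
\[
\|k'\|^2\le\|k\|\,\|k''\|\le C(1+t^{-1})^{\frac12}\;,\qquad
\|k\|_\infty^2\le\|k\|\,\|k'\|\le C(1+t^{-1})^{\frac14}\;.
\]
An operator $R\colon L_2\to L_\infty$ of norm $M$ satisfies
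$\|a_\epsilon R\|_{\HS}\le M\|a_\epsilon\|$. Taking adjoints, the second bound gives
$\|\rme^{-t\Lambda}a_\epsilon\|_{\HS}^2\le C\epsilon^{-\beta}(1+t^{-1})^{\frac14}$.
The first one bounds the operator norm of $\partial_x\rme^{-t\Lambda}$. Composing
again at time $t/2$ we obtain \eqref{hs}.

For $t\le1$, \eqref{profile} holds because $\|\psi_t\|\le Ct^{-\frac14}$. To treat
$t\ge1$, we use $\partial_sp_s=2p_s''$ and $A\bam'=0$ to compute
\[
(\partial_s+\Lambda)\psi_s=(\bam'''+3\bam\,\bam'')\,p_s'+\frac32\bam''p_s''
+2\bam'p_s'''+\frac12\bam\,p_s''''\;.
\]
The first three coefficients decay exponentially. For $s\ge1$ we have
$|p_s'(x)|\le C|x|s^{-\frac32}$, $|p_s''|+|p_s'''|\le Cs^{-\frac32}$ and
$\|p_s''''\|\le Cs^{-\frac94}$. Hence
$\|(\partial_s+\Lambda)\psi_s\|\le Cs^{-\frac32}$, and Duhamel's formula gives, for
$\sigma\ge1$,
\[
\|\rme^{-t\Lambda}\psi_\sigma-\psi_{t+\sigma}\|\le C\sigma^{-\frac12}\;.
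\]
Applying \eqref{test} to $\rme^{-t\Lambda}f$, using \eqref{spec}, and taking the
supremum over $\|f\|=1$, we get
\[
\|\rme^{-t\Lambda}(g-\psi_\sigma)\|\le
C\big(\sigma^{\frac14}t^{-\frac12}+\sigma^{-\frac12}\big)\;.
\]
Finally, $\|\psi_{t+\sigma}-\psi_t\|\le2\int_t^{t+\sigma}\!\rmd s\,\|p_s''\|\le
C\sigma t^{-\frac54}$. The sum of these three estimates, with $\sigma=t^{\frac23}$,
gives \eqref{profile}.
\end{proof}

\section{The process $H$}
\label{sec:4}

Let $\ell$ be a continuous linear functional on $H^2$. For $t>0$ define
$\ell_t\in L_2$ by $\langle\ell_t,f\rangle=\ell(\rme^{-t\Lambda}f)$, and consider the
centered Gaussian process
\[
Z_\ell(t)=\int_0^t\!\int\ell_{t-s}(y)\,a_\epsilon(y)\,\rmd W_{y,s}\;.
\]
The next lemma converts the inequalities of Lemma~\ref{l:ineq} into bounds on such
processes.

\begin{lemma}
\label{l:ou}
The process $Z_\ell$ is well defined. If $\sigma>0$ and
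$\ell(f)^2\le K\mc E_\sigma(f)$ for all $f\in H^2$, then
\[
\bb E\big(Z_\ell(t+\sigma)-Z_\ell(t)\big)^2\le2K\qquad\text{for all }t\ge0\;.
\]
\end{lemma}

\begin{proof}
By the Riesz theorem, $\ell(f)=\langle k,(\Lambda+\sigma^{-1})^{\frac12}f\rangle$
with $\|k\|^2\le K$. Thus $\ell_s=(\Lambda+\sigma^{-1})^{\frac12}\rme^{-s\Lambda}k$.
If $\mu$ is the spectral measure of $\Lambda$ associated with $k$, then
\[
\begin{split}
\int_0^\sigma\!\rmd s\,\|\ell_s\|^2+\int_0^t\!\rmd s\,\|\ell_{s+\sigma}-\ell_s\|^2
&\le\int\!\mu(\rmd\lambda)\,\Big(\lambda+\frac1\sigma\Big)
\frac{1-\rme^{-2\sigma\lambda}+(1-\rme^{-\sigma\lambda})^2}{2\lambda}\\
&=\int\!\mu(\rmd\lambda)\,\Big(1+\frac1{\sigma\lambda}\Big)
\big(1-\rme^{-\sigma\lambda}\big)\le2K\;,
\end{split}
\]
the integrands being extended by continuity at $\lambda=0$. For every $\sigma$ the
hypothesis holds with some finite $K$, so $Z_\ell$ is well defined. By the It\^o
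isometry and $|a_\epsilon|\le1$, the left hand side above dominates the variance
of the increment.
\end{proof}

We denote by $H(x,t)$, $h(t)$ and $H^\perp(x,t)$ the process $Z_\ell(t)$ for
$\ell(f)=f'(x)$, $\ell(f)=c(f)$ and $\ell(f)=(\Pi f')(x)$, respectively. By
\eqref{split},
\begin{equation}
\label{decH}
H(x,t)=h(t)\,\bam'(x)+H^\perp(x,t)\;.
\end{equation}

\begin{proposition}
\label{p:h}
The process $h$ has a continuous version, and for $0<\gamma<\frac23$,
\[
\epsilon^{\frac\gamma4}h(\epsilon^{-\gamma}t)\Longrightarrow(8\pi)^{-\frac14}r(t)
\qquad\text{as }\epsilon\to0\;.
\]
\end{proposition}

\begin{proof}
Let $L=\epsilon^{-\frac\gamma2}$ and $h_\epsilon(t)=L^{-\frac12}h(L^2t)$. By
\eqref{shift} and Lemma~\ref{l:ou},
\[
\bb E\big(h_\epsilon(t+\sigma)-h_\epsilon(t)\big)^2\le C\sigma^{\frac12}\;.
\]
These processes are Gaussian and start from $0$, so Kolmogorov's criterion gives
continuity and tightness. It remains to find the limit of the covariance. For
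$\ell=c$ we have $\ell_t=\rme^{-t\Lambda}g$. Hence, for $t_1\ge t_2$, a change of
variables gives
\[
\bb E\big(h_\epsilon(t_1)h_\epsilon(t_2)\big)
=\int_0^{t_2}\!\rmd s\,\big\langle F_\epsilon(t_1-s),F_\epsilon(t_2-s)\big\rangle\;,
\]
where $F_\epsilon(y,s)=L\,a_\epsilon(Ly)\,(\rme^{-L^2s\Lambda}g)(Ly)$. By
\eqref{profile},
\[
\big\|F_\epsilon(s)-a_\epsilon(L\,\cdot)\,\bam(L\,\cdot)\,p_s\big\|
\le CL^{-\frac16}s^{-\frac13}\;.
\]
Since $\epsilon^\beta L\to0$, the product $a_\epsilon(Ly)\bam(Ly)$ converges
boundedly to $\sign(y)$. Therefore $F_\epsilon(y,s)\to\sign(y)p_s(y)$ in
$L_2(\bb R\times[0,t_1])$, and the covariance tends to
\[
\int_0^{t_2}\!\rmd s\,p_{t_1+t_2-2s}(0)
=\frac1{\sqrt{8\pi}}\big(\sqrt{t_1+t_2}-\sqrt{t_1-t_2}\big)\;.\qedhere
\]
\end{proof}

\begin{proposition}
\label{p:perp}
The field $H^\perp$ has a continuous version, which is almost surely bounded on
$\bb R\times[0,\tau]$ for every $\tau$. For all $\gamma,T,\eta>0$,
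\[
\lim_{\epsilon\to0}\bb P\big(\|H^\perp\|_{\infty,\epsilon^{-\gamma}T}
>\epsilon^{-\eta}\big)=0\;.
\]
\end{proposition}

\begin{proof}
By \eqref{gap},
\[
(\Pi f')(x)^2\le C\mc E(f)\;,\qquad
\big((\Pi f')(x)-(\Pi f')(y)\big)^2\le C|x-y|\,\mc E(f)\;.
\]
By \eqref{shift} and \eqref{sup}, we also have
$(\Pi f')(x)^2\le C\sigma^{\frac14}\mc E_\sigma(f)$ for $\sigma\le1$. We apply
Lemma~\ref{l:ou} to the first two bounds on the time interval $[0,t]$, and to the
third one on $[t,t+\sigma]$. Writing $z=(x,t)$ and $\rho(z)=\bb E H^\perp(z)^2$, we
obtain
\begin{equation}
\label{incr}
\rho(z)\le C\;,\qquad
\bb E\big(H^\perp(z)-H^\perp(\tilde z)\big)^2\le C|z-\tilde z|^{\frac14}\;,
\end{equation}
where the second bound follows from the first if $|z-\tilde z|\ge1$. In particular,
$H^\perp$ has a continuous version. By the It\^o isometry and \eqref{hs},
\begin{equation}
\label{trace}
\int\!\rmd x\,\rho(x,t)
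=\int_0^t\!\rmd s\,\big\|\Pi\,\partial_x\rme^{-s\Lambda}a_\epsilon\big\|_{\HS}^2
\le C\epsilon^{-\beta}(1+t)\;.
\end{equation}

We now use the Sobolev embedding of $W^{3/q,q}$ into the continuous functions
\cite[Theorem 8.2]{DPV}. It states that, for $q>3$, every continuous function $Z$
on a closed unit square $D\subset\bb R^2$ satisfies
\[
\sup_D|Z|^q\le C_q\int_D\!\rmd z\,|Z(z)|^q
+C_q\int_D\!\rmd z\int_D\!\rmd\tilde z\,
\frac{|Z(z)-Z(\tilde z)|^q}{|z-\tilde z|^5}\;.
\]
Since $H^\perp$ is Gaussian, \eqref{incr} implies
$\bb E|H^\perp(z)|^q\le C_q\,\rho(z)$ and
\[
\bb E|H^\perp(z)-H^\perp(\tilde z)|^q\le
C_q|z-\tilde z|^{\frac{q-2}8}\big(\rho(z)+\rho(\tilde z)\big)\;.
\]
For $q\ge42$ we conclude that $\bb E\sup_D|H^\perp|^q\le C_q\int_D\rho$. We sum over
the unit squares tiling $\bb R\times[0,n]$, $n\in\bb N$, and use \eqref{trace} to get
\[
\bb E\,\|H^\perp\|_{\infty,n}^q\le C_q\,\epsilon^{-\beta}n^2\;.
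\]
This proves boundedness. The limit follows from Markov's inequality, on choosing
$q$ so large that $q\eta>\beta+2\gamma$.
\end{proof}

From now on we use these continuous versions, and define $H$ by \eqref{decH}. Then
$H$ is continuous and bounded on each strip $\bb R\times[0,\tau]$. We check that it
solves the linearization of \eqref{mild}.

\begin{proposition}
\label{p:eq}
The continuous field $H-\mc G\big(V''(\bam)H\big)$ is a version of $Y$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a Schwartz function. By the stochastic Fubini theorem,
\begin{equation}
\label{weakH}
\langle H(t),\varphi\rangle=-\int_0^t\!\int
\big(\rme^{-(t-s)\Lambda}\varphi'\big)(y)\,a_\epsilon(y)\,\rmd W_{y,s}\;.
\end{equation}
The same formula holds for $Y$, with $G_{t-s}*\varphi'$ in place of
$\rme^{-(t-s)\Lambda}\varphi'$. Since
$\Lambda=\frac12\partial_x^4-\partial_xV''(\bam)\partial_x$, Duhamel's formula gives
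\[
\rme^{-t\Lambda}\varphi'=G_t*\varphi'
+\int_0^t\!\rmd\sigma\,\rme^{-(t-\sigma)\Lambda}\chi_\sigma'\;,\qquad
\chi_\sigma:=V''(\bam)\,(G_\sigma*\varphi'')\;.
\]
We insert this in \eqref{weakH}, exchange the integrals, and apply \eqref{weakH} to
$\chi_\sigma$. The result is
\[
\langle H(t)-Y(t),\varphi\rangle
=\int_0^t\!\rmd\sigma\,\langle H(t-\sigma),\chi_\sigma\rangle
=\big\langle\mc G\big(V''(\bam)H\big)(t),\varphi\big\rangle\;.
\]
The field $Y$ is mean square continuous in $x$, because
$G'\in L_2(\bb R\times[0,t])$. We can therefore let $\varphi$ tend to a Dirac mass.
\end{proof}

\section{Stability of $\bam$}
\label{sec:5}

The following deterministic estimate controls the response of the linearized
equation to a bounded force, with no decay assumed at infinity.

\begin{lemma}
\label{l:lin}
Let $w$ and $F$ be bounded and continuous on $\bb R\times[0,\tau]$, and suppose
that $w=\mc G\big(V''(\bam)w+F\big)$. Then
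\[
\|w\|_{\infty,\tau}\le C(1+\sqrt\tau)\log(2+\tau)\,\|F\|_{\infty,\tau}\;.
\]
\end{lemma}

\begin{proof}
In the sense of distributions, $w(0)=0$ and
\[
\partial_tw=\Big(-\frac12\partial_x^4+2\partial_x^2\Big)w+(F-3\bam'w)''\;.
\]
The operator in the first term generates the convolution with $S_t=G_t*p_t$.
Duhamel's formula gives $w=w_0+U'$, where
\[
w_0(t)=\int_0^t\!\rmd s\,S_{t-s}''*F(s)\;,\qquad
U(t)=-3\int_0^t\!\rmd s\,S_{t-s}'*\big(\bam'w(s)\big)\;.
\]
Letting the derivatives fall on $G_t$ or on $p_t$, we see that
$\|\partial_x^jS_t\|_1\le C(t^{-\frac j4}\land t^{-\frac j2})$. In particular,
\begin{equation}
\label{w0}
\|w_0\|_{\infty,\tau}\le C\log(2+\tau)\,\|F\|_{\infty,\tau}\;.
\end{equation}
Since $\bam'w(s)$ is bounded in $L_2$, the same bounds with $j=1,2,3$ show that
$U\in C([0,\tau];H^2)$. Moreover, $U(0)=0$ and
\[
\partial_tU=\Big(-\frac12\partial_x^4+2\partial_x^2\Big)U-3(\bam'w)'
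=-\Lambda U-3(\bam'w_0)'\;,
\]
so that $U\in C^1([0,\tau];H^{-2})$. If $\varphi$ is a Schwartz function, then
$s\mapsto\rme^{-(t-s)\Lambda}\varphi'$ belongs to $C^1([0,t];H^2)$. Differentiating
its pairing with $U(s)$, we obtain
\[
\langle U(t),\varphi'\rangle=3\int_0^t\!\rmd s\,
\big\langle\bam'w_0(s),(\rme^{-(t-s)\Lambda}\varphi')'\big\rangle\;.
\]
By \eqref{l1inf} and $\|\bam'\|_1=2$, the right hand side is bounded in absolute
value by $C(1+\sqrt\tau)\|w_0\|_{\infty,\tau}\|\varphi\|_1$. Hence
$\|U'\|_{\infty,\tau}\le C(1+\sqrt\tau)\|w_0\|_{\infty,\tau}$, and the lemma follows
from \eqref{w0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Define
\[
\zeta_\epsilon(t)=-\sqrt\epsilon\,h(t)\;.
\]
This process is continuous and adapted. Item (ii) is Proposition~\ref{p:h}, because
$r$ and $-r$ have the same law.

Let $\tau=\epsilon^{-\gamma}T$ and $0<\eta\le\eta_0:=\frac18(2-3\gamma)$. By
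Propositions~\ref{p:h} and~\ref{p:perp}, the probability of the event
\[
\Omega_{\epsilon,\eta}=\Big\{\sup_{t\le\tau}|h(t)|\le\epsilon^{-\frac\gamma4-\eta}\;,
\quad\|H^\perp\|_{\infty,\tau}\le\epsilon^{-\eta}\Big\}
\]
tends to $1$. We work on this event, where
\[
\sqrt\epsilon\,\|H\|_{\infty,\tau}\le\frac\delta2\;,\qquad
\delta:=4\,\epsilon^{\frac12-\frac\gamma4-\eta}\;.
\]
Since $\bam$ is stationary, $\bam=G_t*\bam+\mc G(V'(\bam))$. By
Proposition~\ref{p:eq}, the function $u=\bam+\sqrt\epsilon H+w$ solves \eqref{mild}
if and only if
\begin{equation}
\label{eqw}
w=\mc G\big(V''(\bam)w+N(\sqrt\epsilon H+w)\big)\;,\qquad N(v):=3\bam v^2+v^3\;.
\end{equation}

We equip the bounded continuous functions on $\bb R\times[0,\tau]$ with the norm
$\sup\rme^{-\lambda t}|w(x,t)|$. Since $\|G_t''\|_1=Ct^{-\frac12}$, the operator
$\mc G$ has norm at most $C\lambda^{-\frac12}$. As $N$ is locally Lipschitz, taking
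$\lambda$ large shows that \eqref{eqw} has at most one bounded continuous solution.

To construct it, replace $N$ in \eqref{eqw} by
$N_\delta(v)=N\big((-\delta)\lor(v\land\delta)\big)$. This function is globally
Lipschitz, so for large $\lambda$ the contraction principle gives a bounded
continuous solution $w$ of the modified equation on the whole of
$\bb R\times[0,\tau]$. For small $\epsilon$ we have $|N_\delta|\le4\delta^2$, and
Lemma~\ref{l:lin} yields
\begin{equation}
\label{boundw}
\|w\|_{\infty,\tau}\le C(1+\sqrt\tau)\log(2+\tau)\,\delta^2
\le\epsilon^{1-\gamma-3\eta}\le\frac\delta2\;.
\end{equation}
The last inequality uses $\eta\le\eta_0$; this is where $\gamma<\frac23$ is needed.
Thus $|\sqrt\epsilon H+w|\le\delta$, the truncation has no effect, and $w$ solves
\eqref{eqw}. This proves the first assertion, with
$B(\epsilon,\gamma,T)=\Omega_{\epsilon,\eta_0}$ for small $\epsilon$. Observe that
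$\Omega_{\epsilon,\eta}\subset\Omega_{\epsilon,\eta_0}$ and that, by uniqueness, $w$
does not depend on $\eta$.

Finally, by Taylor's formula,
$\|\bam_{\zeta_\epsilon(t)}-\bam-\sqrt\epsilon\,h(t)\bam'\|_\infty\le C\epsilon h(t)^2$.
From \eqref{decH} and \eqref{boundw}, on $\Omega_{\epsilon,\eta}$, for $t\le\tau$ and
small $\epsilon$,
\[
\begin{split}
\|u(\cdot,t)-\bam_{\zeta_\epsilon(t)}\|_\infty
&\le\sqrt\epsilon\,\|H^\perp\|_{\infty,\tau}+\|w\|_{\infty,\tau}+C\epsilon h(t)^2\\
&\le\epsilon^{\frac12-\eta}+\epsilon^{1-\gamma-3\eta}
+C\epsilon^{1-\frac\gamma2-2\eta}
\le\epsilon^{(1-\gamma)\land\frac12-4\eta}\;.
\end{split}
\]
Since $\eta$ is arbitrarily small, (i) follows.
\end{proof}

\section{Representations of the process $r$}
\label{sec:6}

The argument is that of \cite[Section 7]{BBB}, with a power series in place of the
hypergeometric identities quoted there.

\begin{proof}[Proof of Theorem~\ref{t2}]
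The covariance \eqref{covr} is homogeneous of degree $\frac12$, which gives
self-similarity. All the processes are centered and Gaussian, so it is enough to
compare covariances. For the first one, \eqref{covr} follows by expanding
$\bb E\big(\nu(t)\nu(s)\big)=\frac12(|t|^{\frac12}+|s|^{\frac12}-|t-s|^{\frac12})$.
This also shows that $r$ has a continuous version. For the second one, if $t\ge s$,
\[
\bb E\big(\theta(0,t)\theta(0,s)\big)
=\int_0^s\!\frac{\rmd\sigma}{\sqrt{2\pi(t+s-2\sigma)}}
=\frac{\sqrt{t+s}-\sqrt{t-s}}{\sqrt{2\pi}}\;.
\]
For the third one, by homogeneity we may take the times $1$ and $z\in(0,1]$. Let
$(x)_n=x(x+1)\cdots(x+n-1)$. Substituting $s=z\sqrt x$ and expanding
$(1-z^2x)^{-\frac14}$, we find that the covariance is
\[
\begin{split}
c_0^2\int_0^z\!\frac{s^{\frac12}\,\rmd s}{(1-s^2)^{\frac14}(z^2-s^2)^{\frac14}}
&=\frac{c_0^2z}2\int_0^1\!\frac{\rmd x}{\big(x(1-x)(1-z^2x)\big)^{\frac14}}
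=\sum_{n\ge0}\frac{(\frac14)_n(\frac34)_n}{n!\,(\frac32)_n}\,z^{2n+1}\\
&=\sum_{n\ge0}\frac{(\frac12)_{2n}}{(2n+1)!}\,z^{2n+1}
=\sqrt{1+z}-\sqrt{1-z}\;.
\end{split}
\]
This is \eqref{covr} at the times $1$ and $z$.
\end{proof}

\end{document}
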